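# Download relaxation driven by a diffusing field on networks: exact exponents and a stretched exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansen and Sornette measured a download rate decaying as $1/t^b$ after a newspaper published a URL. They attributed it to the persistence of an influence field diffusing among internauts. We determine the relaxation law that this mechanism produces. On every network, the logarithm of the persistence probability is fixed, up to universal constants, by one explicit function of the return probability. We obtain exact exponents for percolation clusters and random regular graphs, and an exact rate for a class of directed scale-free networks. On Erdős–Rényi networks, where only simulations were available, we prove that the rate decays as $\exp(-t^{1/6+o(1)})$. The power law and its long-term memory thus depend on the topology, and can be destroyed by fluctuations of the degrees alone.

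&nbsp;

The attention received by a web site relaxes slowly after a burst of publicity, and the origin of this slowness is still debated. Johansen and Sornette [1] recorded the downloads from a site whose URL had appeared in a newspaper, and fitted their rate by
$$dN/dt=a\,t^{-b}+c_0,\qquad b=0.58\pm0.03. \tag{1}$$
They proposed that an influence field diffuses through the network of internauts. The rate would then follow the persistence of this field, the probability that it has not yet reached a threshold. Later explanations turned to task queues [2] and cascades [3].

Several facts about diffusion bear on the original proposal: (i) in $\mathbb R^d$ the persistence decays as $t^{-\theta(d)+o(1)}$, where $\theta(d)$ is the persistence exponent of the stationary Gaussian process with correlation $\mathrm{sech}^{d/2}(u/2)$ [4,5]; (ii) $\theta(2)=3/16$ [6]; (iii) simulations on networks give an exponent near $0.186$ on supercritical planar percolation clusters, one near $0.22$ on random regular graphs of large degree, and no identifiable law on Erdős–Rényi graphs [7]; (iv) on Erdős–Rényi graphs, rare traps make the averaged return probability decay as $\exp(-t^{1/3})$, up to constants in the exponent [8].

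Here we solve the model on networks, in the standard formulation of [4,7]. Let $H$ be the Laplacian of a locally finite graph, $(Hf)(x)=\sum_{y\sim x}(f(x)-f(y))$, and let $p_t(x,y)$ be its minimal heat kernel. The publication creates independent standard Gaussian values $\phi_0(x)$, measured from the threshold, which evolve as $\phi_t=e^{-tH}\phi_0$. For a node $o$, put
$$Q(t)=P\big(\phi_s(o)\ge0\ \text{for all } s\le t\big).$$
For random networks we take the infinite-size limit first, and $\bar Q$ denotes the average of $Q$ over nodes of the infinite component. Suppose each internaut downloads at a constant rate until the local field first falls below the threshold. The mean rate is then $a\bar Q(t)+c_0$, as postulated in [1].

Write $p(t)=p_t(o,o)$. The covariance of $\phi_s(o)$ and $\phi_t(o)$ is $p(s+t)$, so their correlation is
$$e^{-J(s,t)}=\frac{p(s+t)}{\sqrt{p(2s)p(2t)}}. \tag{2}$$
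Let $K(t)$ be the largest number of non-overlapping intervals in $[0,t]$ across each of which $J\ge\ln2$. It counts successive halvings of the correlation.

**Theorem 1.** *On every network, at every node and time,*
$$6^{-K(t)-1}\le Q(t)\le\tfrac12\,(3/4)^{K(t)}. \tag{3}$$
*In particular, $-\ln Q(t)\asymp\ln t$ if and only if $K(t)\asymp\ln t$.*

**Theorem 2.** *(a) If $p(t)=e^{-\lambda_0t}t^{-d/2}\ell(t)$, with $d>0$ and $\ell$ slowly varying, then $Q(t)=t^{-\theta(d)+o(1)}$. On supercritical bond percolation clusters of $\mathbb Z^d$, both $Q$ (almost surely) and $\bar Q$ have exponent $\theta(d)$, which is $3/16$ in the plane. On random regular graphs of any degree at least $3$, the exponent is $\theta(3)$.*

*(b) Consider a directed tree in which each node $x$ reads $k_x\ge1$ others, with the $k_x$ i.i.d., and $\dot\phi(x)=k_x^{-1}\sum_{y\text{ read by }x}\phi(y)-\phi(x)$. Put $m=E[1/k]$ and assume $2E[k^{-1}\ln k]>m\ln(1/m)$. Then almost surely*
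$$-\ln Q(t)\sim\sqrt2\,\theta_\infty\,m^{1/4}\sqrt t,$$
*where $\theta_\infty$ is the persistence exponent for the correlation $e^{-u^2/2}$.*

By Jensen's inequality, the assumption in (b) holds whenever $E[k]<(\min k)^2$, so scale-free tails are allowed. Our main result concerns the giant component of the Erdős–Rényi graph of mean degree $\kappa>1$. Seen from a typical node, it is the Poisson($\kappa$) Galton–Watson tree conditioned to be infinite.

**Theorem 3.** *There are $c,C>0$, depending only on $\kappa$, such that for all large $t$*
$$\exp\big(-Ct^{1/6}\big)\le\bar Q(t)\le\exp\big(-c\,t^{1/6}/\sqrt{\ln t}\big). \tag{4}$$
*Almost surely, the same bounds hold for $Q(t)$ for all large $t$.*

These results have a direct consequence for the long-term memory inferred in [1]. In case (a) with $\theta(d)<1$, the excess $N(t)-c_0t$ grows as $t^{1-\theta(d)+o(1)}$. On an Erdős–Rényi network it stays bounded, although a random regular graph with the same mean degree gives a power law. Moreover, $\theta(d)/d$ is nonincreasing and $\theta(d)/\sqrt d$ is nondecreasing [5, Lemma 1.1]. With $\theta(2)=3/16$, this shows that $b=0.58$ corresponds in case (a) to a unique $d$, and that $6<d<20$.

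Why should one count control the persistence on every network? The reason is that $p$ is the Laplace transform of the spectral measure of $H$ at $o$, so $\psi=\ln p$ is convex. For $s<t<u$, convexity gives $J\ge0$ and
$$J(s,u)-J(s,t)-J(t,u)=\psi(s+t)+\psi(t+u)-\psi(2t)-\psi(s+u)\ge0, \tag{5}$$
$$J(s,t)\le\tfrac12(t-s)\,[\psi'(2t)-\psi'(2s)]. \tag{6}$$
We combine this with Slepian's inequality [9]: for centred Gaussian processes of unit variance, raising the correlations raises the probability of staying nonnegative.

**Proof of Theorem 1.** Put $t_0=0$, and let $t_{i+1}$ be the first time at which $J(t_i,\cdot)=\ln2$. By (5), $J$ increases with the interval, so $K=K(t)$ is the last index with $t_K\le t$.

On the $i$th interval, use the clock $\tau(s)=J(t_i,s)$. By (5), the correlation is at least $e^{-|\tau(s)-\tau(s')|}$, that of an Ornstein–Uhlenbeck process. This process stays positive for a duration $\ln2$ with probability $\pi^{-1}\arcsin\frac12=\frac16$. Correlations between different intervals are nonnegative, so $Q\ge6^{-K-1}$.

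At the times $t_0,\dots,t_K$, the correlations are at most $2^{-|i-j|}$, again by (5). These are the correlations of a Gaussian Markov chain. Its transition operator $P$ is positive semidefinite and satisfies $\langle f,Pf\rangle\le(Ef)^2+\frac12\mathrm{Var}f$. If $f$ vanishes on the negative axis, then $(Ef)^2\le\frac12\|f\|^2$, so $\langle f,Pf\rangle\le\frac34\|f\|^2$. Hence $Q\le\frac12(3/4)^K$. ∎

**Proof of Theorem 2.** We use the continuity theorem of Dembo and Mukherjee [5, Theorem 1.6, with Lemmas 1.1 and 1.8] in the following form. Let $A(u)$ be $\mathrm{sech}^{d/2}(u/2)$ or $e^{-u^2/2}$. Let $Z_j$ be centred Gaussian processes of unit variance, with correlations $A_j\ge0$. Suppose that, uniformly in $\tau\ge0$,
$$A_j(\tau,\tau+u)\to A(u)\ \text{ for each }u,\qquad 1-Cu\le A_j(\tau,\tau+u)\le Ce^{-cu}.$$
Then $-T^{-1}\ln P(Z_j\ge0\text{ on }[0,T])$ tends to the persistence exponent of $A$ as $j,T\to\infty$.

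We take for $Z_j$ the normalized field after time $j$, in a suitable clock $\tau$. By Slepian's inequality, the omitted initial interval costs only a constant factor. The bound $Ce^{-cu}$ follows from (5) and the convergence at $u=1$. It remains to check the convergence and the bound $1-Cu$.

(a) With $\tau=\ln t$, the correlation (2) converges to $\mathrm{sech}^{d/2}(u/2)$. Convexity gives $\psi'(t)+\lambda_0=O(1/t)$, so (6) gives $J\le Cu$ for $u\le1$. This proves the first claim.

On a regular tree, the spectral density vanishes as a square root at its edge [10], so $d=3$. On a percolation cluster, $p(t)=\mathrm{const}\cdot t^{-d/2}(1+O(t^{-1/4}))$, with deterministic constants, beyond a random time with a stretched exponential tail [11, Theorem 1]. This gives the almost sure exponent, and hence the lower bound on $\bar Q$. For the upper bound, discard times before $t^\eta$, and clusters whose random time exceeds $t^\eta$. The hypotheses above are uniform over the remaining clusters, so $\bar Q\le t^{-(1-\eta)\theta(d)+o(1)}$ for each $\eta>0$.

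(b) Let $V_n$ be the sum, over nodes of generation $n$, of $\prod k^{-2}$ taken over their strict ancestors. The covariance is $e^{-s-t}\Gamma(st)$, where $\Gamma(z)=\sum_nV_nz^n/n!^2$. Thus (5) and (6) hold in the variable $\ln t$, with $\psi(v)=\ln\Gamma(e^v)$.

Since $V_1\le1$, our assumption is Biggins' condition [12] for $V_n/m^n$ to have a positive limit almost surely. Hence $\Gamma(z)$ is asymptotic to a multiple of $I_0(2\sqrt{mz})$, and so to a multiple of $z^{-1/4}e^{2\sqrt{mz}}$. It follows that $J(s,t)=\sqrt m(\sqrt t-\sqrt s)^2+o(1)$. In the clock $\tau=\sqrt2\,m^{1/4}\sqrt t$, this is $u^2/2+o(1)$.

Difference quotients of step $e^{-v/4}$ give $\psi'(v)=\sqrt m\,e^{v/2}+O(e^{v/4})$. Then (6) gives $J\le Cu$ for $u\le1$. ∎

Where does the exponent $1/6$ come from? If $\psi$ were exactly $-t^{1/3}$, the correlation would halve over durations of order $t^{5/6}$, giving $K\asymp t^{1/6}$. Fact (iv) does not suffice to prove this, because a convex function of order $t^{1/3}$ can consist of only $O(\ln t)$ linear pieces. We need to control the curvature of $\psi$.

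**Proof of Theorem 3.** Constants depend only on $\kappa$, and $t,L$ are large. Let $\nu<1$ solve $\nu e^{-\nu}=\kappa e^{-\kappa}$. We use the standard decomposition of the tree [13, Chapter 5]. The nodes with an infinite line of descent form the *backbone*. It is a Galton–Watson tree whose offspring number $D$ is Poisson($\kappa-\nu$) conditioned on $D\ge1$, so that $P(D=1)=\nu$. Each backbone node $v$ is also the root of an independent copy $B_v$ of the finite Poisson($\nu$) tree $B$. We write $T_v$ for the whole subtree at $v$ and $|v|$ for its depth. Sums over nodes run over the backbone unless a finite tree is specified.

Join the root of $B$ to an extra node held at zero, and let $\lambda(B)$ be the lowest eigenvalue of the resulting Laplacian. Define
$$q(E)=P(\lambda(B)\le E),\qquad R(t)=\max_{0<E\le1}q(E)e^{-tE},\qquad Y(t)=\sqrt{p(2t)}=\|e^{-tH}\delta_o\|.$$
By Cauchy–Schwarz, $\max f^2$ is at most $|B|$ times the Dirichlet energy of $f$. Hence $\lambda(B)\ge|B|^{-2}$. A chain of $j$ nodes has $\lambda\le3/j^2$, and $|B|$ has an exponential tail. Therefore
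$$e^{-CL}\le q(L^{-2})\le e^{-cL}. \tag{7}$$
So $-\ln R(t)\asymp t^{1/3}$, and the maximum defining $R(t)$ is attained at some $E_t\asymp t^{-2/3}$. Fix $C_1\ge1$ with $E[|B|;|B|>C_1L]\le q(L^{-2})/2$.

By (2),
$$J(s-h,s+h)=\ln Y(s-h)+\ln Y(s+h)-2\ln Y(s). \tag{8}$$
We show that $\ln R$ is curved, and then that $Y$ is within a power of $t$ of $R$ at most times.

*Step 1: curvature.* We claim that, for $t^{5/6}\le h\le t/2$,
$$\ln R(t-h)+\ln R(t+h)-2\ln R(t)\ge c\,h^2t^{-5/3}-C\ln t. \tag{9}$$
Put $E=E_t=L^{-2}$ and $r=\lfloor hL/(4C_1t)\rfloor$. Call $B$ admissible if $\lambda(B)\le E$ and $|B|\le C_1L$. This has probability at least $q(E)/2$, and implies $|B|\ge L$. Summing the eigenvalue equation over subtrees shows that the positive ground state $f$ increases away from the root. It is thus maximal at a leaf. For admissible $B$, the ratio $\rho(B)=\max f^2/\|f\|^2$ lies in $[1/(C_1L),\,C_1/L]$.

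Two independent trees are admissible with $\rho(B_1)\le\rho(B_2)$ with probability at least $q(E)^2/8$. In $B_1$, choose a deepest node having at least $r$ proper descendants. Detach the subtrees of its first few children, with $r'\in[r,2r)$ nodes in total. Graft them onto a leaf of $B_2$ where the ground state is maximal.

As test functions, restrict the first ground state and extend the second by a constant. With $\varepsilon'=r'\rho(B_1)$, the new trees satisfy
$$\lambda(B_1')\le E/(1-\varepsilon'),\qquad\lambda(B_2')\le E/(1+\varepsilon').$$
An ordered tree with offspring numbers $d_v$ has probability $\prod_ve^{-\nu}\nu^{d_v}/d_v!$. Since $(d-j)!\,j!\le d!$, the move does not decrease the probability of the pair. It is also at most $CL^2$-to-one.

Round $\varepsilon'$ down to a multiple of $L^{-2}$, which leaves at most $L^2$ values. One of them, $\varepsilon\in[ch/t,\,h/(2t)]$, must satisfy
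$$q\Big(\frac E{1-\varepsilon-L^{-2}}\Big)\,q\Big(\frac E{1+\varepsilon}\Big)\ge L^{-C}q(E)^2.$$
Use these two energies in $R(t-h)$ and $R(t+h)$ respectively. The left side of (9) is then at least $E(2h\varepsilon-2t\varepsilon^2)/(1-\varepsilon^2)-C\ln t\ge Eh\varepsilon-C\ln t$. This proves (9).

*Step 2: conductances at energy $E=L^{-2}$.* On finite trees, define recursively
$$\sigma(B)=E+\sum_{B'}\zeta(\sigma(B')).$$
Here $B'$ runs over the subtrees of the children of the root, and $\zeta(\sigma)=\sigma/(1-\sigma)$ for $\sigma<1$, with $\zeta=\infty$ otherwise. Gaussian elimination from the leaves has pivots $1-\sigma$. Hence $\lambda(B)\le E$ if and only if $\sigma(B)\ge1$.

On the backbone, put $\sigma_v=\sigma(B_v)$ and $S(y)=y/(1+y)$, and define
$$x_v=S(y_v),\qquad y_v=\Big(\sum_{u\text{ child of }v}x_u-\sigma_v\Big)_+ .$$
We take the decreasing limit of the solutions started from $x=1$ at depth $N\to\infty$. The conductance $x_v$ depends only on $T_v$ and decreases with $E$. Let $W_L=\{v:x_v=0\}$.

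With $k=\lceil C_2\ln L\rceil$, $\beta=1/(3k)$ and $C_2$ large, we claim
$$P(x<\beta)\le L^{-10},\qquad P(x=0)\le L^Cq(E). \tag{10}$$

If $|B|\le k$, induction from the leaves gives $\sigma(B)\le Ek(1-2Ek)^{-k}\le2Ek$. Each backbone generation is larger than the preceding one with conditional probability at least $1-\nu$. So, except with probability $\delta\le L^{-10}/2$, we can select four nodes at depth $k$, using only the first $k$ generations, all of whose strict ancestors have $\sigma\le2Ek$.

Suppose three of the four have $x\ge\beta$. Since $S$ is increasing, subadditive and 1-Lipschitz, the root has
$$x\ge\frac1{k+1/(3\beta)}-8Ek^2\ge\beta .$$
For the approximation started at depth $N$, the probability $u_N=P(x<\beta)$ thus obeys $u_{N+k}\le\delta+6u_N^2$, with $u_0=0$. Hence $u_{jk}\le2\delta$ for all $j$, which gives the first bound.

For the second, let $\Theta=P(x\le\sigma(B_0))$, with $B_0$ an independent copy of $B$. Clearly $\Theta\ge P(x=0)$. Follow the backbone $v_1=o,v_2,\dots,v_j$ down to the first node with $D\ge2$. Attach $B_0$ above $v_1$, and regard $B_0,B_{v_1},\dots,B_{v_j}$ as one finite tree $B^*$ rooted at $v_j$.

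The inequality $x_v\le\sigma$ implies $\sum_ux_u\le\sigma_v+\zeta(\sigma)$. Iterating it along the path shows that, on the event defining $\Theta$, two children of $v_j$ have $x'+x''\le\sigma(B^*)$. Here $x',x''$ are independent copies of $x$, independent of $B^*$.

The length $j$ has probability $\nu^{j-1}(1-\nu)$. Decomposing $B$ along the path to a marked node shows that $E[|B|;B\in\cdot\,]$ is the sum over $j\ge0$ of $\nu^j$ times the law of such a chain of $j+1$ trees. Thus $P(B^*\in\cdot\,)\le\nu^{-1}E[|B|;B\in\cdot\,]$. Splitting according to the size of $B^*$ and to whether $\sigma(B^*)\ge\beta$, we get
$$\nu\Theta\le q(E)+C_1L\,P(\sigma\ge\beta)+C_1L\,\Theta\,P(x<\beta).$$
The last term can be absorbed on the left. Adding a single-child node above the root lowers $1/\sigma$ by at least $1$, until $\sigma\ge1$. Hence $q(E)\ge(\nu e^{-\nu})^{3k}P(\sigma\ge\beta)$, and (10) follows.

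*Step 3: weights of paths.* Let $t$ be an integer and $L_*=\lceil\eta t^{1/3}\rceil$. Choose the constant $\eta$ so small that $e^{-t/(2(L_*+1)^2)}\le R(t)$. In this step $L=L_*$. Put $n=\lceil L_*^{3/2}\rceil$, $W=W_{L_*}$, and
$$F(v)=\prod_{a\text{ strict ancestor of }v}(1+y_a)^{-1}.$$
We claim that, for every function $g\ge0$ of a subtree,
$$E\sum_{|v|\le n}F(v)\,g(T_v)\le t^C\,E[g]. \tag{11}$$

Let $|v|=j$. Replace $x_v$ by $0$ or by $1$ and recompute its ancestors, obtaining weights $F^0(v)\ge F(v)\ge F^1(v)$. These two weights are independent of $T_v$. Since $S$ is subadditive and $S(1/i)=1/(i+1)$, the two values of $y$ at the $i$th ancestor differ by at most $1/i$. So $F^0\le F^1\prod_{i\le j}(1+1/i)=(j+1)F^1$. With $\Phi_j=E\sum_{|v|=j}x_vF(v)$, this gives
$$E\sum_{|v|=j}F(v)g(T_v)\le(j+1)\frac{E[g]}{E[x]}\,\Phi_j,\qquad E[x]\ge\beta/2. \tag{12}$$

If $x_v\ge\beta$ and $\sigma_v\le2Ek$, then the children of $v$ satisfy
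$$\sum_ux_uF(u)=\frac{y_v+\sigma_v}{1+y_v}F(v)\le(1+6Ek^2)\,x_vF(v).$$
Otherwise this sum is at most $D_vF(v)$. By (10) and Cauchy–Schwarz, the expectation of $D_v$ on this exceptional event is $O(L^{-5})$. Applying (12), we find $\Phi_{j+1}\le(1+7k^2L^{-2})\Phi_j$ for $j<n$. So $\Phi_j\le2$ for $j\le n$, and (11) follows.

We also need the weights at depth $n$ to be small. Along a path, bound each $y_a$ from below by dropping the child that lies on the path. The resulting factors are independent, so $E\sum_{|v|=n}F(v)^{k^2}\le\omega^n$, where
$$\omega\le\nu+E[D]\big(P(x<\beta)+P(\sigma>\beta/2)+(1+\beta/2)^{-k^2}\big)=\nu+o(1).$$
Hence $\max_{|v|=n}F(v)\le e^{-cn/k^2}$, except with probability $e^{-cn}$. Now $n/k^2\gg t^{1/3}$, and (11) controls $\sum_{|v|=n}F(v)$. Therefore, except with probability $e^{-t^{1/3}}$,
$$\sum_{|v|=n}F(v)^2\le R(t)^2. \tag{13}$$

*Step 4: upper bound on $Y$.* Assume (13), $D_o\le t$ and $o\notin W$. By (7) and (10), these hold except with probability $e^{-ct^{1/3}}$.

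Fix an integer $L\in[L_*,t]$ and put $E=L^{-2}$. Delete $W_L$ and the backbone nodes of depth $n$, and let $\Omega$ be the component of $o$, which is finite. Its outer boundary $\partial\Omega$ lies in the backbone. A node of $\partial\Omega$ with depth less than $n$ has a backbone sibling, for otherwise its parent would lie in $W_L$. Let $\mathcal S$ be the set of backbone nodes of depth less than $n$ having such a sibling.

On the backbone, let $f(v)$ be the product of $(1+y_a)^{-1}$ over $v$ and its ancestors, computed at energy $E$. Extend $f$ into the finite trees of $\Omega$ by $f(u)=f(\text{parent of }u)/(1-\sigma_u)$, where $\sigma_u$ is the value of $\sigma$ on the subtree at $u$. The recursions give $f>0$, with $(H-E)f=0$ on $\Omega\setminus\{o\}$ and $(H-E)f(o)\ge0$.

Let $H_\Omega$ be the Laplacian with zero boundary values. The maximum principle gives
$$\chi_r:=e^{-rH_\Omega}\delta_o\le e^{-rE}f/f(o),\qquad 1/f(o)\le1+D_o .$$
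Let $\Pi_L$ be the spectral projection of $H$ on $[0,(L+1)^{-2}]$. Differentiating $e^{rH}\Pi_L\chi_r$, which vanishes as $r\to\infty$, yields
$$\Pi_L\delta_o=\int_0^\infty e^{rH}\Pi_L\sum_{w\in\partial\Omega}\chi_r(\text{parent of }w)\,\delta_w\,dr.$$
By monotonicity in $E$, $f(\text{parent of }w)\le F(w)$. The gap $L^{-2}-(L+1)^{-2}$ is of order $L^{-3}$. Hence
$$\|\Pi_L\delta_o\|\le t^C\Big[R(t)+\sum_{w\in\mathcal S\cap W_L}F(w)\Big].$$

Split the spectrum at the points $(L+1)^{-2}$, $L_*\le L\le t$. Since $t/L_*^3=O(1)$, we have for $s\in[t/2,t]$
$$Y(s)\le R(t)+C\sum_Le^{-s/L^2}\|\Pi_L\delta_o\|.$$
Let $e_w$ be the least $L^{-2}$ in this range with $w\in W_L$, and put $e_w=\infty$ if $w\notin W$. Then
$$Y(s)\le t^C\Big[R(s)+\sum_{w\in\mathcal S}F(w)e^{-se_w}\Big]. \tag{14}$$
By (10) and (11),
$$E\sum_{|w|<n}F(w)e^{-se_w}\le t^CR(s). \tag{15}$$
In particular, Markov's inequality gives, for every large integer $t$,
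$$P\big(Y(t)>e^{t^{1/4}}R(t)\big)\le e^{-t^{1/4}/2}. \tag{16}$$

*Step 5: lower bound on $Y$.* We claim that, for large $s$,
$$P\big(Y(s)<s^{-C}R(s)\big)\le e^{-s^{1/5}}. \tag{17}$$
Put $L=\lfloor E_s^{-1/2}\rfloor$ and $\gamma=q(L^{-2})/L$. The function $G(v)=\int_0^\infty p_r(o,v)\,dr$ is the voltage of a unit current from $o$ to infinity. It depends only on the backbone and decreases along it. We first show that the connected set $U=\{v:G(v)\ge\gamma\}$ is large.

Except with probability $e^{-L}$, every connected backbone set containing $o$, with $j$ nodes, has $\sum D_v\le C\max(j,L)$. Indeed, there are at most $4^j$ ordered shapes, and the expected sum of $e^{\sum D_v}$ over the embeddings of one shape is at most $(E[(2e)^D])^j$. Markov's inequality handles $j\ge L$, and smaller sets can be enlarged to size $L$.

If $U$ is finite, the whole current passes through the edges from its outer boundary to their children. (If $U$ is empty, take the boundary to be $\{o\}$.) Each such edge carries less than $\gamma$, so there are at least $1/\gamma$ of them. Applying the degree bound to $U$, and then to $U$ with its boundary, gives $|U|\ge c/\gamma$.

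Given the backbone, each node independently has, with probability at least $cq(L^{-2})$, a finite child subtree with $\lambda\le L^{-2}$ and at most $C_1L$ nodes. So some $v\in U$ has one, except with probability $e^{-cL}$.

Let $u\ge0$ be its normalized ground state, extended by zero, and let $u_0$ be the value at its root. Then $(H-\lambda)u=-u_0\delta_v$ and $u_0=\lambda\sum u\ge\lambda\ge(C_1L)^{-2}$. Duhamel's formula and $p_r(o,v)\le Y(r)$ give
$$Y(s)\ge(e^{-sH}u)(o)=u_0\int_0^se^{-\lambda(s-r)}p_r(o,v)\,dr\ge\frac{e^{-s/L^2}}{(C_1L)^2}\Big(\gamma-\int_s^\infty Y(r)\,dr\Big).$$

Apply (16) to all integers $r\ge\lfloor s\rfloor$, and use the monotonicity of $Y$ and $R$ together with $-\ln R(r)\asymp r^{1/3}$. Except with probability $e^{-s^{1/4}/3}$, the last integral is at most $e^{Cs^{1/4}}R(s)$. This is less than $\gamma/2$, because $R(s)=q(E_s)e^{-sE_s}$ and $sE_s\asymp s^{1/3}$. Finally $q(L^{-2})\ge q(E_s)$ and $s(L^{-2}-E_s)=O(1)$, which proves (17).

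*Step 6: most times are typical.* Take a grid $s_j=t/2+jh$, $0\le j\le M$, in $[t/2,t]$. Here $h=C_3t^{5/6}\sqrt{\ln t}$ and $M=\lfloor t/(2h)\rfloor$. The constant $C_3$ is chosen last; the powers $t^C$ do not depend on it.

We need joint bounds at many grid times, and obtain them by an argument of tree-graph type [14]. For $d\ge2$, we have $dP(D=d)=(\kappa-\nu)P(D=d-1)$. Consequently, in an expected sum over nodes, a marked backbone child that has a sibling can be cut off with its subtree. The two pieces become independent copies of the original tree, at the cost of a factor $\kappa-\nu$. In the piece containing $o$, cutting can only decrease conductances. It therefore increases $F$ and preserves membership of $W$.

Call $w\in W$ a *head* if $|w|<n$ and no strict ancestor of $w$ lies in $W$. Any other $w\in\mathcal S\cap W$ has a strict ancestor $w'\in W$. Cut at the first branching on the path from $w'$ to $w$. Then $F(w)$ is at most $F(w')$ times the weight of $w$ within the detached piece. Given $w'$ and the remaining tree, there are at most $n$ possible cutting points.

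By (10), (11) and (15), these non-heads contribute at most $t^Cq(L_*^{-2})R(s)$ to the expectation of the sum in (14). So, except with probability $e^{-ct^{1/3}}$, (14) holds at all grid times with the sum taken over heads only.

No head is an ancestor of another. In a sum over tuples $w_1,\dots,w_i$ with this property, cut where the path to $w_i$ leaves the union of the other paths. There are at most $in$ possible cutting points, and the other subtrees $T_{w_l}$ are untouched. Induction on $i$ and (15) give a constant $C_4$ such that the numbers
$$a_{w,j}=t^{-C_4}F(w)e^{-s_je_w}/R(s_j)$$
satisfy, for all distinct indices $j_1,\dots,j_i$,
$$E\sum_{\text{distinct heads }w_1,\dots,w_i}\ \prod_{l=1}^ia_{w_l,j_l}\le1. \tag{18}$$

Assign each head to one index $i$ maximizing $a_{w,i}$. Let $P_i$ be the sum of $a_{w,i}$ over the heads assigned to $i$. By (18), $E\prod_i(1+P_i)\le2^{M+1}$. Thus $\sum_i\ln(1+P_i)\le2(M+1)$, except with probability $e^{-M}$.

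Call $j$ *bad* if $\ln(1+P_i)>40(|j-i|+1)$ for some $i$. Each $i$ makes at most $\ln(1+P_i)/20$ indices bad, so at most a tenth of the indices are bad.

By (9), for large $C_3$ the second differences of $j\mapsto\ln a_{w,j}$ are at most $-41$. A head assigned to $i$ therefore has $a_{w,j}\le a_{w,i}e^{-41(|j-i|-1)}$. For every $j$ that is not bad,
$$\sum_wa_{w,j}\le\sum_ie^{40(|j-i|+1)-41(|j-i|-1)}\le C,$$
and (14) gives $Y(s_j)\le t^CR(s_j)$.

*Step 7: conclusion.* Let $0<j<M$ not be bad. Insert in (8) this upper bound at $s_j$ and the lower bound (17) at $s_{j\pm1}$. By (9),
$$J(s_{j-1},s_{j+1})\ge(cC_3^2-C)\ln t\ge\ln2$$
for large $C_3$. Keeping indices of one parity gives $K(t)\ge M/3$, except with probability $e^{-M}+e^{-ct^{1/5}}$. Since $M\asymp t^{1/6}/\sqrt{\ln t}$, Theorem 1 gives the upper bound in (4). The Borel–Cantelli lemma and the monotonicity of $Q$ give its almost sure version.

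For the lower bound, suppose $[s,2s]$ contains $j$ non-overlapping intervals with $J\ge\ln2$. We have $\psi'\le0$, and $|\psi'(2s)|\le|\psi(2s)|/(2s)$ by convexity. So (6) and Cauchy–Schwarz give
$$j^2\ln2\le\tfrac12s\,[\psi'(4s)-\psi'(2s)]\le\tfrac14|\psi(2s)|.$$
By (17) and Borel–Cantelli, almost surely $|\psi(2s)|\le Cs^{1/3}$ for all large dyadic $s$. Summing over dyadic ranges, with one extra interval for each endpoint, gives $K(t)\le Ct^{1/6}$ for all large $t$. Theorem 1 now bounds $Q$ from below almost surely. This bound holds beyond a deterministic time with positive probability, so it also bounds $\bar Q$. ∎

These theorems concern Gaussian diffusion without later forcing, at long times on infinite networks. They add no measurement, and they do not dispute the fit (1) over its 100 days. They do show that this mechanism gives $b=0.58$ as a limiting exponent on none of planar percolation clusters, random regular graphs, Erdős–Rényi graphs, or the directed networks of Theorem 2(b). The factor $\sqrt{\ln t}$ between the two sides of (4) remains open, as do critical percolation clusters and undirected scale-free networks.
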